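# A polar homotopy for multi-polytopes: a short proof of the Hattori–Masuda theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hattori and Masuda proved that the Duistermaat–Heckman function of a simple multi-polytope equals its winding number. They deduced that the multiplicities in the equivariant index of a line bundle on a torus manifold are degrees of the moment map. We prove both theorems, in their original generality, from one explicit homotopy. There is no induction on dimension and no wall crossing.

## 1. Introduction

The central result of *Theory of multi-fans* [HM] has a combinatorial form and a geometric form. The definitions are recalled in Sections 2 and 3.

**Theorem A** ([HM, Theorem 6.6]). *For every simple multi-polytope $\mathcal P$ we have $\mathrm{DH}_{\mathcal P}=\mathrm{WN}_{\mathcal P}$. In particular, $\mathrm{DH}_{\mathcal P}$ has bounded support and is independent of the generic vector used to define it.*

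**Theorem B** ([HM, Theorem 11.1]). *Let $L$ be a complex $T$-line bundle over a torus manifold satisfying the standing hypothesis of [HM, §11]. Its equivariant index is a Laurent polynomial, and the multiplicity of each weight $u$ is the degree $d'_L(u)$ of the shifted moment map about $u$.*

### Previous work

For a simple convex polytope, Theorem A is the signed cone decomposition of Varchenko [V] and Lawrence [L], away from the facet hyperplanes. Theorem B was proved for smooth compact toric varieties by Karshon and Tolman [KT], in a $\mathrm{Spin}^c$ setting by Grossberg and Karshon [GK], and for unitary torus manifolds by Masuda [M].

Later, Nishimura [N] extended $\mathrm{DH}$ to a convex chain. Ayzenberg and Masuda [AM] use Theorem A and refer to [HM] for its proof. Khovanskii, Limonchenko and Monin [KLM] take the winding number as their starting point.

The simplest proof of the general statements that I know is still the one in [HM]. It has four parts.

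1. Construct a projected multi-polytope in each wall, prove a wall-crossing formula for $\mathrm{DH}$, and prove bounded support by induction (Lemmas 5.3 and 5.4).
2. Compare the fundamental classes of the multi-fan and its projections, and derive a wall-crossing formula for $\mathrm{WN}$ (Lemmas 6.1, 6.2, 6.4 and 6.5).
3. Prove Theorem A by a second induction.
4. For Theorem B, prove that the multi-fan of the manifold is complete, and compare the orbit space with its nerve by a third induction (Lemmas 9.5 and 11.2).

### What is new

The contribution is the proof. Fix the point $u$ at which the functions are evaluated, and write each hyperplane as $\langle x-u,p_i\rangle=1$. An explicit homotopy deforms the map defining $\mathrm{WN}(u)$ into the piecewise linear map with vertices $p_i$. The degree of that map, counted simplex by simplex, is term by term the sum defining $\mathrm{DH}(u)$.

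The same homotopy works directly on the orbit space of a torus manifold. Thus none of the four parts above is needed, and we use no lemma of [HM]. Theorem A needs only homotopy invariance and the winding number of the boundary of a simplex.

The ingredients have precedents. For convex polytopes, the link between polarity and Lawrence's formula is part of Filliman duality [F, K]; see also the argument credited to Barvinok in [BHS]. Lemma 1 below combines the Poincaré–Bohl straight-line homotopy with the partition-of-unity device familiar from nerves of covers. Coning from a generic vector is used for another purpose in [HM, §13]. The geometric series expansion in Section 3 is standard and is also used in [HM].

Section 4 recovers the Ehrhart and Khovanskii–Pukhlikov theorems of [HM] as corollaries. The results of [HM] on $T_y$-genera and on torus orbifolds are separate topics and are not treated here.

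## 2. Multi-polytopes

### Definitions

Identify an $n$-dimensional real vector space, $n\ge1$, and its dual with $\mathbb R^n$ by a pair of dual bases. The pairing becomes the standard inner product. Homology is reduced, so the case $n=1$ is included.

A *simplicial multi-fan* $\Delta$ consists of:

- a simplicial complex $\Sigma$ on $\{1,\dots,d\}$;
- vectors $v_1,\dots,v_d\in\mathbb R^n$ such that $(v_j)_{j\in J}$ is linearly independent for every $J\in\Sigma$;
- integer weights $w(I)$ on the set $\Sigma^{(n)}$ of $n$-element faces.

In the notation of [HM], $w=w^+-w^-$. List each face in increasing order and put

$$
\sigma_I=\operatorname{sgn}\det(v_i)_{i\in I},\qquad [\Delta]=\sum_{I\in\Sigma^{(n)}}w(I)\,\sigma_I\,[I].
$$

If $\Delta$ is *complete*, then for each $(n-1)$-element face $J$, the cones indexed by the faces $I\supsetneq J$ have the same total weight on the two sides of $\operatorname{span}(v_j)_{j\in J}$. The difference of these totals is, up to sign, the coefficient of $[J]$ in $\partial[\Delta]$. So $[\Delta]$ is a cycle. This is the only consequence of completeness used for Theorem A.

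A *simple multi-polytope* $\mathcal P$ is a complete simplicial multi-fan together with hyperplanes

$$
F_i=\{x:\langle x,v_i\rangle=c_i\},\qquad c_i\in\mathbb R.
$$

Both of the following functions are defined on $\mathbb R^n\setminus\bigcup_iF_i$.

**The Duistermaat–Heckman function.** For $I\in\Sigma^{(n)}$, let $(u_i^I)_{i\in I}$ be the basis dual to $(v_i)_{i\in I}$. The corresponding vertex is $u_I=\sum_{i\in I}c_iu_i^I$. Choose a generic vector $v$, so that all the numbers $b_i^I=\langle u_i^I,v\rangle$ are nonzero. Let $\phi_I$ be the indicator function of the cone with apex $u_I$ spanned by the vectors $\operatorname{sgn}(b_i^I)u_i^I$. Then

$$
\mathrm{DH}_{\mathcal P}=\sum_{I\in\Sigma^{(n)}}(-1)^Iw(I)\,\phi_I,
\qquad (-1)^I=(-1)^{\#\{i\in I\,:\,b_i^I>0\}}.
$$

**The winding number.** Let $S=|\Sigma|$, with barycentric coordinates $t_1,\dots,t_d$. The closed star of the vertex $i$ in the barycentric subdivision is $S_i=\{t_i=\max_jt_j\}$.

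Let $\Psi:S\to\mathbb R^n$ be any continuous map with $\Psi(S_i)\subset F_i$ for all $i$. For example, send the barycentre of each face $J$ to a point of $\bigcap_{j\in J}F_j$ and extend linearly. Then $\mathrm{WN}_{\mathcal P}(u)$ is the class of $\Psi_*[\Delta]$ in $\widetilde H_{n-1}(\mathbb R^n\setminus\{u\})=\mathbb Z$.

### The homotopy

**Lemma 1.** *Let $X$ be a topological space, let $f:X\to\mathbb R^n$ and $t_1,\dots,t_d:X\to[0,\infty)$ be continuous, and let $p_1,\dots,p_d\in\mathbb R^n$. Suppose that for each $x\in X$:*

1. *the vectors $p_i$ with $t_i(x)>0$ are linearly independent;*
2. *at least one of these vectors satisfies $\langle f(x),p_i\rangle>0$.*

*Then $f$ and $g=\sum_it_ip_i$ are homotopic as maps into $\mathbb R^n\setminus\{0\}$.*

*Proof.* Write $r_+=\max(r,0)$ and put

$$
h=\sum_i t_i\,\langle f,p_i\rangle_+\,p_i .
$$

By the second hypothesis, $\langle f,h\rangle=\sum_it_i\langle f,p_i\rangle_+^2>0$. So the segment from $f(x)$ to $h(x)$ misses $0$.

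Both $h(x)$ and $g(x)$ are nontrivial nonnegative combinations of the independent vectors in the first hypothesis. So the segment from $h(x)$ to $g(x)$ also misses $0$. ∎

### Proof of Theorem A

Fix $u\notin\bigcup_iF_i$ and put

$$
a_i=c_i-\langle u,v_i\rangle\ne0,\qquad p_i=v_i/a_i,\qquad p_I=(p_i)_{i\in I}.
$$

Then $F_i=\{x:\langle x-u,p_i\rangle=1\}$.

*Rewriting $\mathrm{DH}$.* For $I\in\Sigma^{(n)}$, expansion in the dual bases gives

$$
u-u_I=-\sum_{i\in I}a_iu_i^I,\qquad v=\sum_{i\in I}a_ib_i^I\,p_i. \tag{1}
$$

Call $I$ *active* if $a_ib_i^I<0$ for all $i\in I$. By the first equation, $\phi_I(u)=1$ exactly when $I$ is active. In that case $(-1)^I=\prod_{i\in I}\operatorname{sgn}a_i=\sigma_I\operatorname{sgn}\det p_I$. Hence

$$
\mathrm{DH}_{\mathcal P}(u)=\sum_{I\text{ active}}w(I)\,\sigma_I\operatorname{sgn}\det p_I. \tag{2}
$$

*Deforming $\Psi$.* Apply Lemma 1 to $f=\Psi-u$ and the barycentric coordinates on $S$. The first hypothesis holds because $\{i:t_i(x)>0\}$ is a face. For the second, choose $i$ with $t_i(x)$ maximal. Then $x\in S_i$, so $\langle f(x),p_i\rangle=1$.

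Thus $\mathrm{WN}_{\mathcal P}(u)$ is the winding number about $0$ of

$$
g_*[\Delta]=\sum_Iw(I)\,\sigma_I\,[p_I]=\sum_Iw(I)\,\sigma_I\,\partial[v,p_I].
$$

Here brackets denote oriented affine simplices. The last equality says that a cycle is the boundary of the cone over it.

*Counting.* Up to a scalar, the second equation in (1) is the only linear relation among the vertices of $[v,p_I]$, and none of its coefficients vanishes.

If $I$ is not active, this simplex therefore misses $0$, and its boundary has winding number $0$.

If $I$ is active, the simplex is nondegenerate and contains $0$ in its interior. Then $v$ and $0$ lie on the same side of the facet $[p_I]$. So the simplex is oriented like $[0,p_I]$, and its boundary has winding number $\operatorname{sgn}\det p_I$.

Summing over $I$ gives the right side of (2), so $\mathrm{WN}_{\mathcal P}(u)=\mathrm{DH}_{\mathcal P}(u)$. Finally, $\mathrm{WN}_{\mathcal P}$ does not involve $v$, and it vanishes outside the convex hull of the compact set $\Psi(S)$. ∎

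## 3. Torus manifolds

### Definitions

Let $T$ be an oriented $n$-torus, let $N=\operatorname{Hom}(S^1,T)$, and let $N^*$ be the weight lattice. Identify both lattices with $\mathbb Z^n$ using a positive basis of $N$.

A *torus manifold* is a closed connected oriented $2n$-manifold $M$ with an effective smooth $T$-action having a fixed point. Its *characteristic submanifolds* $M_1,\dots,M_d$ are the codimension-two components of fixed sets of circle subgroups that contain a $T$-fixed point. Each is given an orientation.

Let $v_i\in N$ be the circle that fixes $M_i$ and rotates its oriented normal bundle with weight one. Put $M_J=\bigcap_{j\in J}M_j$, and let $\Sigma$ consist of those $J$ for which $M_J$ contains a fixed point.

Linearize the action at a fixed point $q$. This shows that $q$ lies on exactly $n$ characteristic submanifolds, say those indexed by $I$, and that $(v_i)_{i\in I}$ is a basis of $N$. It also gives complex coordinates $(z_i)_{i\in I}$ centred at $q$ such that $z_i$ is a positively oriented normal coordinate to $M_i=\{z_i=0\}$, on which $T$ acts with weight $u_i^I$.

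Let $\epsilon_q=\pm1$ compare the orientation of this chart with that of $M$. For $I\in\Sigma^{(n)}$, the set $M_I$ is a finite set of fixed points, and one defines $w(I)=\sum_{q\in M_I}\epsilon_q$.

The standing hypothesis of [HM, §11] is:

> All isotropy groups are subtori, and every component of the fixed set of a subtorus contains a $T$-fixed point.

Under it, the slice theorem makes $Q=M/T$ a compact $n$-manifold with boundary $\bigcup_iM_i/T$. As in [HM], orient $Q$ so that the orientation of $T$ followed by that of $Q$ is $(-1)^{n(n-1)/2}$ times the orientation of $M$.

Let $L$ be a complex $T$-line bundle, and let $c_i\in\mathbb Z$ be the weight of the circle $v_i$ on $L|_{M_i}$. The fibre at a fixed point in $M_I$ then has weight $u_I=\sum_{i\in I}c_iu_i^I$. The *equivariant index* is defined in [HM, (11.2)] by the fixed point expression

$$
\operatorname{ind}(L)=\sum_{I\in\Sigma^{(n)}}\frac{w(I)\,e^{u_I}}{\prod_{i\in I}(1-e^{-u_i^I})}.
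$$

The $v_i$-component of a moment map $\Phi_L$ equals $c_i$ on $M_i$. The *shifted moment map* is $\Phi_L-\frac12\Phi_K$, where $K$ is a line bundle whose corresponding weights are all $-1$. It descends to a continuous map $\Phi:Q\to\mathbb R^n$ with

$$
\langle\Phi,v_i\rangle=c_i+\tfrac12\quad\text{on }M_i/T. \tag{3}
$$

We use no other property of $\Phi$. For $u\in N^*$, the integer $d'_L(u)$ is the winding number of $\Phi|_{\partial Q}$ about $u$. Theorem B asserts that

$$
\operatorname{ind}(L)=\sum_{u\in N^*}d'_L(u)\,e^u .
$$

We use the basic formula for degrees (see [D, VIII.4]). If $g:Q\to\mathbb R^n$ is continuous, $y\notin g(\partial Q)$, and $g^{-1}(y)$ is finite, then the winding number of $g|_{\partial Q}$ about $y$ is the sum of the local degrees of $g$ at the points of $g^{-1}(y)$.

### Proof of Theorem B

Choose $v$ outside every subspace spanned by fewer than $n$ of the $v_i$. Fix $u\in N^*$. Define $\mathrm{DH}$, $a_i$, $p_i$ and the active faces as in Section 2, using the constants $c_i+\frac12$ in place of $c_i$. Formula (2) only rewrites a definition, so it holds without any appeal to completeness.

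*Step 1: a substitute for barycentric coordinates.* If $x\in M_J$, consider the subtorus generated by the circles $v_j$, $j\in J$. The component through $x$ of its fixed set lies in $M_J$ and contains a $T$-fixed point. So $M_J\ne\emptyset$ implies $J\in\Sigma$.

Take an invariant metric that is Euclidean in the above coordinates near each fixed point, and define functions on $Q$ by

$$
t_i=\bigl(\delta-\operatorname{dist}(\,\cdot\,,M_i)\bigr)_+ .
$$

Let $U_J=\{t_j>0\text{ for all }j\in J\}$. By compactness, $U_J$ lies in any prescribed neighbourhood of $M_J/T$ once $\delta>0$ is small. Hence, for small $\delta$:

- $U_J$ is empty unless $J\in\Sigma$.
- For $I\in\Sigma^{(n)}$, the set $U_I$ is a disjoint union of cubes, one for each $q\in M_I$, with coordinates $t_i=\delta-|z_i|\in(0,\delta]$ for $i\in I$. The other $t_j$ vanish on $U_I$.

Put $\theta_i=\arg z_i$. Over the interior of the cube at $q$, the orientation of $M$ is

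$$
\epsilon_q\bigwedge_{i\in I}(d\theta_i\wedge dt_i)
=\epsilon_q(-1)^{n(n-1)/2}\bigwedge_{i\in I}d\theta_i\wedge\bigwedge_{i\in I}dt_i .
$$

The orientation of $T$ is $\sigma_I\bigwedge d\theta_i$. So the orientation of $Q$ is $\epsilon_q\sigma_I\bigwedge dt_i$.

*Step 2: $d'_L(u)=\mathrm{DH}(u)$.* Apply Lemma 1 to $f=\Phi-u$ on $\partial Q$. Step 1 gives the first hypothesis. The second holds because on $M_i/T$ we have $t_i=\delta$ and, by (3), $\langle f,p_i\rangle=1$.

So $d'_L(u)$ is the winding number of $g|_{\partial Q}$ about $0$, where $g=\sum_it_ip_i$ is defined on all of $Q$. It is also the winding number about $y=-\eta v$ for small $\eta>0$.

By the choice of $v$, any solution of $g=y$ lies in $U_I$ for some $I\in\Sigma^{(n)}$. There, by (1), the equation reads

$$
t_i=-\eta\,a_ib_i^I\qquad(i\in I).
$$

For small $\eta$, it has exactly one solution in each cube of $U_I$ if $I$ is active, and none otherwise. The solution in the cube at $q$ is an interior point, with local degree $\epsilon_q\sigma_I\operatorname{sgn}\det p_I$. These local degrees add up to (2).

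*Step 3: expanding the index.* Work in the ring of formal sums $\sum m_ue^u$ that have, for each $C$, only finitely many nonzero terms with $\langle u,v\rangle\le C$. For $x_i=e^{u_i^I}$ we have

$$
\frac{x_i^{c_i}}{1-x_i^{-1}}=
\begin{cases}
\ \ \sum_{k\le c_i}x_i^k&\text{if }b_i^I<0,\\[2pt]
-\sum_{k>c_i}x_i^k&\text{if }b_i^I>0.
\end{cases} \tag{4}
$$

In the product of these series over $i\in I$, the monomial $e^u=\prod_i x_i^{\langle u,v_i\rangle}$ occurs exactly when $I$ is active for $u$, and then its coefficient is $(-1)^I$. So $\operatorname{ind}(L)$ expands to

$$
\sum_u\mathrm{DH}(u)\,e^u=\sum_ud'_L(u)\,e^u .
$$

This sum is finite because $\Phi(\partial Q)$ is bounded. Clearing denominators shows that it equals $\operatorname{ind}(L)$ as a rational function. ∎

## 4. Lattice points

Theorems A and B are now proved. For completeness, we deduce the lattice point theorems of [HM], using the standard exponential sum method of Brion and Vergne [BV].

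Let the $v_i$ be primitive vectors in $N=\mathbb Z^n$. Let $\mathcal P$ be a simple *lattice* multi-polytope, meaning that all $u_I$ lie in $N^*$. The $c_i$ are then integers. Let $\mathcal P_\pm$ have constants $c_i\pm\frac12$, and let $\nu\mathcal P$ have constants $\nu c_i$. Define

$$
\sharp(\mathcal P)=\sum_{u\in N^*}\mathrm{DH}_{\mathcal P_+}(u),\qquad
\sharp(\mathcal P^\circ)=\sum_{u\in N^*}\mathrm{DH}_{\mathcal P_-}(u),\qquad
\operatorname{vol}(\mathcal P)=\int\mathrm{DH}_{\mathcal P}.
$$

By (2), any shifts in $(0,1)$ would give the same counts as $\frac12$. The degree $\deg\Delta$ is the total weight of the cones $\operatorname{cone}(v_i)_{i\in I}$ containing a generic vector.

For $I\in\Sigma^{(n)}$ put

$$
G_I=\Bigl\{\gamma\in\mathbb R^d/\mathbb Z^d:\ \gamma_i=0\text{ for }i\notin I,\ \sum_i\gamma_iv_i\in N\Bigr\}\cong N\Big/\sum_{i\in I}\mathbb Zv_i .
$$

With $\rho_i(\gamma)=e^{2\pi\sqrt{-1}\gamma_i}$, define the power series

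$$
\operatorname{Td}(x_1,\dots,x_d)=\sum_{\gamma\in\bigcup_IG_I}\ \prod_{i=1}^d\frac{x_i}{1-\rho_i(\gamma)e^{-x_i}} .
$$

**Corollary C** ([HM, Theorems 8.7 and 7.2]).

1. *The volume is a homogeneous polynomial of degree $n$ in $c\in\mathbb R^d$, and $\sharp(\mathcal P)=\operatorname{Td}(\partial/\partial c)\operatorname{vol}(\mathcal P)$.*
2. *The count $\sharp(\nu\mathcal P)$ is a polynomial in $\nu\in\mathbb Z$ of degree at most $n$. Its coefficient of $\nu^n$ is $\operatorname{vol}(\mathcal P)$, and its constant term is $\deg\Delta$.*
3. *For all $\nu\in\mathbb Z$ we have $\sharp((\nu\mathcal P)^\circ)=(-1)^n\sharp(-\nu\mathcal P)$.*

*Proof.* For real $s<0$, the function $e^{s\langle x,v\rangle}$ decays exponentially on every cone in the definition of $\mathrm{DH}$. Integrating and summing cone by cone gives

$$
\int\mathrm{DH}_{\mathcal P}(x)\,e^{s\langle x,v\rangle}dx
=\sum_I\frac{w(I)}{|G_I|}\prod_{i\in I}\frac{e^{sb_i^Ic_i}}{sb_i^I}, \tag{5}
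$$

$$
\sum_{u\in N^*}\mathrm{DH}_{\mathcal P_+}(u)\,e^{s\langle u,v\rangle}
=\sum_I\frac{w(I)}{|G_I|}\sum_{\gamma\in G_I}\prod_{i\in I}\frac{e^{sb_i^Ic_i}}{1-\rho_i(\gamma)e^{-sb_i^I}} . \tag{6}
$$

For (5), which holds for all real $c$, use the coordinates $\langle x,v_i\rangle$, $i\in I$. Their Jacobian has absolute value $|G_I|$.

For (6), expand as in (4). The term with exponents $(k_i)$ acquires the factor $\prod_i\rho_i(\gamma)^{c_i-k_i}$. Since $u_I\in N^*$, its average over $G_I$ is $1$ if $\sum_ik_iu_i^I\in N^*$, and $0$ otherwise.

By Theorem A, both left sides are entire functions of $s$. So $\operatorname{vol}(\mathcal P)$ and $\sharp(\mathcal P)$ are the constant terms of the Laurent expansions of the right sides at $s=0$. The first of these is a homogeneous polynomial of degree $n$ in $c$.

On the $I$-th term of (5), the operator $\partial/\partial c_i$ acts as multiplication by $sb_i^I$ if $i\in I$, and by $0$ otherwise. The value of $x/(1-\rho e^{-x})$ at $x=0$ is $1$ if $\rho=1$, and $0$ otherwise. So only the $\gamma\in G_I$ contribute to this term, and $\operatorname{Td}(\partial/\partial c)$ turns (5) into (6), coefficient by coefficient in $s$. This proves part 1.

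Since $\operatorname{Td}(0)=1$, part 1 expresses $\sharp(\mathcal P)$ as the volume plus a polynomial in $c$ of lower degree. Substituting $\nu c$ gives part 2, except for the constant term.

For $(0\mathcal P)_+$ and $u\in N^*$, the signs of $a_i=\frac12-\langle u,v_i\rangle$ do not change when $u$ is multiplied by a positive integer. By (2) and bounded support, only $u=0$ contributes. There all $a_i$ are positive, so (2) is the total weight of the cones containing $-v$, which is $\deg\Delta$.

Finally, passing from $(\mathcal P_-,u,v)$ to $((-\mathcal P)_+,-u,-v)$ negates every $a_i$ and every $b_i^I$. The active faces are unchanged, and each term of (2) is multiplied by $(-1)^n$. Since $\mathrm{DH}$ is independent of $v$, summing over $u$ gives $\sharp(\mathcal P^\circ)=(-1)^n\sharp(-\mathcal P)$. Applying this to $\nu\mathcal P$ proves part 3. ∎
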